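# Uniform finiteness and a sharp degree bound for adjoint rigid covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sengupta proved that a smooth uniruled variety with a nef and big divisor has finitely many adjoint rigid covers preserving the Fujita invariant. We show that their number is bounded in terms of the dimension alone, and we extend this to ε-lc pairs with arbitrary rational coefficients. We also give an explicit bound for their degrees, which is attained in every dimension. Finally, we show by example that these covers need not come from fundamental groups of smooth loci of Fano varieties.

## 1. Introduction

We work over $\mathbb C$, with $\mathbb Q$-divisors and the terminology of [KM]. Log discrepancies are denoted by $A$, and ε-lc means $A\ge\varepsilon$, where $0<\varepsilon\le1$.

Let $(X,\Delta)$ be a projective klt pair of dimension $n$, and let $L$ be a nef and big $\mathbb Q$-Cartier divisor. We assume that the Fujita invariant
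$$a=\min\{t: K_X+\Delta+tL\text{ is pseudo-effective}\}$$
is positive. A *cover* is a generically finite surjective morphism $f:Y\to X$ from a smooth projective variety. Two covers are identified if their function fields are isomorphic over $\mathbb C(X)$. Write
$$f^*(K_X+\Delta)=K_Y+\Delta_Y-R_Y,$$
where $\Delta_Y,R_Y\ge0$ have no common component. We call $f$ an *adjoint rigid $a$-cover* if, for some model $Y$,
$$\kappa(K_Y+\Delta_Y+af^*L)=0.$$
If $X$ is smooth or canonical and $\Delta=0$, then $\Delta_Y=0$. The condition is then the usual one: $a(Y,f^*L)=a(X,L)$ and $\kappa(K_Y+a(Y,f^*L)f^*L)=0$.

### Previous results

For $X$ smooth and $\Delta=0$, Sengupta [Sen] proved the conjecture of Lehmann–Tanimoto [LT] that each $(X,L)$ has finitely many such covers. His proof gives $\deg f\le v_n/(aL)^n$, where $v_n$ comes from Birkar's boundedness theorem [Bir]. The recent sharp-order volume estimates of [BDY] also take their dimensional constant from that theorem. Lehmann–Sengupta–Tanimoto [LST] extended finiteness to a given family of adjoint rigid varieties. They deduced a factorization theorem for all breaking thin maps to a fixed $(X,L)$.

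For surfaces, the covers come from quasi-étale covers of Du Val del Pezzo surfaces [LT, Gao]. Smooth Fano threefolds with $L=-K_X$ have no nontrivial ones [BLRT]. For *finite crepant morphisms of log Fano pairs*, Liu–Zhu [LZ] showed that $\min(1,\delta)$ is preserved, where $\delta$ is the stability threshold. This bounds the degree in that special case.

### New results

**Theorem A.** *For every $n$ and $\varepsilon$ there is an integer $c(n,\varepsilon)$ with the following property. If $(X,\Delta)$ is ε-lc of dimension $n$ and $L$ is nef and big, with $a>0$, then there are at most $c(n,\varepsilon)$ adjoint rigid $a$-covers.*

*In particular, the number of covers in Sengupta's theorem is at most $c(n,1)$, independently of $X$ and $L$.*

The varieties $X$ here do not form a bounded family, and no finiteness or DCC condition is imposed on the coefficients of $\Delta$ or $L$. The dependence on $\varepsilon$ is necessary: the pair $(\mathbb P^1,(1-\frac1m)(0+\infty))$ has the covers $z\mapsto z^j$ for $1\le j\le m$.

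By Lemma 2.2 below, $a$ is rational and we may fix $N\ge0$ with $K_X+\Delta+aL\sim_{\mathbb Q}N$. For a big divisor $M$ and a prime divisor $E$ on a smooth model $\pi:\tilde X\to X$, put
$$S_M(E)=\frac1{\operatorname{vol}M}\int_0^\infty\operatorname{vol}(\pi^*M-\tau E)\,d\tau .$$
Define
$$\delta=\inf_E\frac{A_{X,\Delta}(E)+\operatorname{ord}_EN}{S_{aL}(E)}.$$
If $L=-(K_X+\Delta)$ is ample, this is the usual stability threshold, and $\delta\ge1$ means K-semistability.

**Theorem B.** *Every adjoint rigid $a$-cover satisfies*
$$\deg f\le\frac{(n+1)^n}{\min(1,\delta)^n\,(aL)^n}.$$
*If $X$ is smooth, $\Delta=0$ and $H$ is very ample, then $\delta\ge 1/(aL\cdot H^{n-1})$. For every $n\ge2$, the degree bound is attained by an example with $X$ smooth, $\Delta=0$ and $\deg f>1$.*

Thus, for a K-semistable Fano variety and $L=-K_X$, we have $\deg f\cdot(-K_X)^n\le(n+1)^n$. The proof does not use Birkar's theorem.

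The next result shows that these theorems cover more than the quasi-étale case.

**Theorem C.** *There are a Gorenstein canonical Fano variety $X$ and an adjoint rigid $a$-cover of $(X,-K_X)$ of degree $5$ whose Galois closure is not rationally connected. In particular, the Galois closure is not adjoint rigid, and the cover is not birational to a quasi-étale cover of any variety of Fano type.*

The constant in Theorem A depends on [Bir] and is not explicit.

## 2. Rigid sub-pairs

A *Fano sub-pair* $(X,D)$ consists of a normal projective variety and a divisor $D$, not necessarily effective, such that $M=-(K_X+D)$ is $\mathbb Q$-Cartier, nef and big, and all log discrepancies are positive. Write $D=D^+-D^-$ for its positive and negative parts, and put
$$\delta(X,D)=\inf_E A_{X,D}(E)/S_M(E).$$

For a cover $f$, define $D_Y$ by $K_Y+D_Y=f^*(K_X+D)$. Every prime divisor $F$ over $Y$ lies over a prime divisor $E$ over $X$, meaning that $\operatorname{ord}_F|_{\mathbb C(X)}=e\operatorname{ord}_E$ for an integer $e\ge1$. By [KM, proof of 5.20],
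$$A_{Y,D_Y}(F)=e\,A_{X,D}(E).\tag{1}$$
So $(Y,D_Y)$ is a Fano sub-pair, and it is ε-lc if $(X,D)$ is.

We use three definitions.

* A prime divisor $E$ over $X$ is *low* if $A_{X,D}(E)\le1$.
* The sub-pair is *rigid* if every rational function that is regular along all low divisors is constant. A cover is rigid if $(Y,D_Y)$ is rigid. This depends only on the field extension.
* The sub-pair is *good* if $X$ is smooth, $D$ has simple normal crossing support, and the components of $D^+$ are disjoint. Good models exist by [KM, 2.36].

**Lemma 2.1.**

1. *If $X$ is smooth and $\kappa(D^-)=0$, then $(X,D)$ is rigid.*
2. *If $(X,D)$ is good, its low divisors are exactly the prime divisors on $X$ not contained in $\operatorname{Supp}D^-$. It is then rigid if and only if $\kappa(D^-)=0$.*
3. *If $(X,D)$ has a rigid cover, it is rigid.*

*Proof.* Prime divisors on $X$ not contained in $\operatorname{Supp}D^-$ are low. The condition $\kappa(D^-)=0$ says that every function with poles only along $D^-$ is constant. This proves the first assertion.

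If $(X,D)$ is good, then $(X,D^+)$ is terminal. Since $A_{X,D}\ge A_{X,D^+}$, no exceptional divisor is low. This proves the second.

By (1), low divisors over $Y$ lie over low divisors over $X$. This proves the third. ∎

**Lemma 2.2.** *In the setting of §1, $a$ is rational and $N$ exists. Put $D=\Delta-N$. Then $(X,D)$ is a Fano sub-pair with $M\sim_{\mathbb Q}aL$ and $\delta(X,D)=\delta$. It is ε-lc if $(X,\Delta)$ is. Every adjoint rigid $a$-cover is a rigid cover of $(X,D)$.*

*Proof.* Since $L$ is nef and big, non-vanishing [BCHM, Theorem D] gives rational functions $g_i$ such that
$$K_X+\Delta+tL+\sum r_i\operatorname{div}(g_i)\ge0$$
has a real solution with $t=a$. The solutions $(t,r_i)$ form a rational polyhedron on which $t$ has minimum $a$. This minimum is attained at a rational point, which gives the first assertion.

We have $A_{X,D}(E)=A_{X,\Delta}(E)+\operatorname{ord}_EN$ and $D_Y=\Delta_Y-R_Y-f^*N$. Hence
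$$D_Y^-\le R_Y+f^*N\sim_{\mathbb Q}K_Y+\Delta_Y+af^*L,$$
and Lemma 2.1 applies. ∎

**Lemma 2.3.** *Let $(X,D)$ be a good, rigid, ε-lc Fano sub-pair.*

1. *There is a birational contraction $X\dashrightarrow X'$, with $X'$ projective and $\mathbb Q$-factorial, which contracts exactly the components of $D^-$. Thus the prime divisors on $X'$ are exactly the low divisors.*
2. *Let $0\le\Gamma_X\le D^+$, with pushforward $\Gamma'$ on $X'$. There is a birational contraction $X'\dashrightarrow Z$ such that the pushforward $(Z,\Gamma)$ is an ε/2-lc log Fano pair, and*
$$A_{Z,\Gamma}\le A_{X',\Gamma'},\qquad \operatorname{vol}(-K_Z-\Gamma)=\operatorname{vol}(-K_{X'}-\Gamma').$$

*Proof.* The pair $(X,D^+)$ is ε-lc. Since $M$ is nef and big, there is an effective $\Theta\sim_{\mathbb Q}M$ such that $(X,B)$ is ε/2-lc, where $B=D^++\Theta$. The boundary $B$ is big and $K_X+B\sim_{\mathbb Q}D^-$.

By [BCHM], a $(K_X+B)$-MMP ends with an ε/2-lc pair $(X',B')$ with $K_{X'}+B'$ semiample. The only divisors it can contract are components of $D^-$. The pushforward of $D^-$ is effective and semiample of Iitaka dimension zero, so it is zero. This proves the first assertion, and also $K_{X'}+B'\sim_{\mathbb Q}0$.

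The divisor $B'-\Gamma'\sim_{\mathbb Q}-(K_{X'}+\Gamma')$ is effective and big. For small $\eta>0$, the pair $(X',B'+\eta(B'-\Gamma'))$ is klt and has a log canonical model $Z$ by [BCHM]. Then $-(K_Z+\Gamma)$ is ample. On a common resolution, the pullback of $-(K_{X'}+\Gamma')$ is the pullback of $-(K_Z+\Gamma)$ plus an effective divisor exceptional over $Z$. This gives the displayed relations.

Finally, $(Z,B_Z)$ is crepant to $(X',B')$ and $\Gamma\le B_Z$. So $(Z,\Gamma)$ is ε/2-lc. ∎

## 3. The stability threshold of a rigid cover

**Theorem 3.1.** *If $Y$ is a rigid cover of a Fano sub-pair $(X,D)$, then*
$$\min(1,\delta(Y,D_Y))=\min(1,\delta(X,D)).$$

The idea of pulling back a Kähler–Einstein metric comes from [LZ]. In our setting the pullback has cone angles greater than $2\pi$ along $D_Y^-$. The point is that rigidity still makes Berndtsson's convexity theorem available.

Let $(X,D)$ be a Fano sub-pair with $X$ smooth, and put $V=M^n$. Suppose that $M$ has a smooth metric with curvature form $\theta\ge0$. Since $M=-(K_X+D)$, this metric defines a measure $\mu$. If $D=\sum d_i\{s_i=0\}$ locally, then $\mu$ is $\prod|s_i|^{-2d_i}$ times a smooth positive volume form. Its density lies in $L^p$ for some $p>1$, because $(X,pD)$ has positive log discrepancies for $p$ near $1$. The construction commutes with crepant pullback to covers.

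We normalize $dd^c\log|z|^2=[z=0]$ and write $\theta_u=\theta+dd^cu$. For a $\theta$-psh function $u$, put
$$\Lambda_\lambda(u)=-\frac1\lambda\log\int_Xe^{-\lambda u}\,d\mu .$$
A *subgeodesic* is a family $(u_t)$ such that $(x,w)\mapsto u_{\operatorname{Re}w}(x)$ is $\theta$-psh on the product of $X$ with a strip.

**Lemma 3.2** (cf. [Bn]). *If $(X,D)$ is rigid and $0<\lambda\le1$, then $\Lambda_\lambda$ is convex along locally bounded subgeodesics.*

*Proof.* Pull back to a good model. The divisor $P=-\lfloor D\rfloor$ is effective and supported on $D^-$, so $h^0(X,P)=1$.

The line bundle $J=P-K_X=\{D\}+M$ carries singular metrics with curvature $[\{D\}]+\theta+\lambda\,dd^cu_t$. Together they form a semipositively curved metric on the product of $X$ with the strip, because $(1-\lambda)\theta\ge0$. The squared $L^2$-norm of the canonical generator of $H^0(X,K_X+J)$ is $\int e^{-\lambda u_t}d\mu$.

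The $L^2$-metric on the direct image of an adjoint bundle with a semipositive singular twist is semipositively curved ([BP]; [HPS, Theorem 21.1]). Here the direct image has rank one, so minus the logarithm of this integral is subharmonic. It is continuous and depends only on $t=\operatorname{Re}w$, so it is convex. ∎

**Proposition 3.3.** *Suppose that $(X,D)$ is rigid, $\theta$ is Kähler, and $0<\lambda<\min(1,\delta(X,D))$. Then there is a bounded $\theta$-psh function $u$ with*
$$V^{-1}\theta_u^n=e^{-\lambda u}\mu.\tag{2}$$

*Proof.* We follow the variational method of [BBJ] and [DZ]. Rescale $\mu$ to have mass one. Let $I$ be the Monge–Ampère energy, normalized by $I(0)=0$ and $I(u+c)=I(u)+c$. We use these standard facts [BBEGZ, GZ].

* The sets $\mathcal K_C=\{u:\sup u=0,\ I(u)\ge-C\}$ are $L^1$-compact. On them $I$ is upper semicontinuous and $\Lambda_\lambda$ is continuous.
* The energy $I$ is affine along weak geodesics, and $I(u)\le V^{-1}\int u\,\theta^n$.
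* For some $\alpha\in(0,\lambda)$, the integrals $\int e^{-\alpha u}d\mu$ are uniformly bounded for $\sup u=0$.

We also use [DZ, Theorem 1.5], which allows measures with both zeros and poles. It states that $\delta(X,D)$ is the supremum of those $\lambda'>0$ for which
$$\liminf_{t\to\infty}\frac{\Lambda_{\lambda'}(u_t)-I(u_t)}t\ge0\tag{3}$$
holds for every finite-energy subgeodesic ray satisfying $u_t\le Ct$ for some $C$ and $u_t\to0$ in $L^1$ as $t\to0$. Fix such a $\lambda'>\lambda$.

Suppose that $\Lambda_\lambda-I$ has no finite-energy minimizer. Then there is a minimizing sequence of bounded potentials $u_j$ with
$$\sup u_j=0,\qquad \Lambda_\lambda(u_j)\le I(u_j),\qquad T_j:=-I(u_j)\to\infty .$$
Let $(u_{j,t})_{0\le t\le T_j}$ be the weak geodesic from $0$ to $u_j$. We have $u_j\le u_{j,t}\le0$ and $I(u_{j,t})=-t$. Lemma 3.2 gives $\Lambda_\lambda(u_{j,t})\le-t$.

By compactness of quasi-psh functions, a subsequence converges to a subgeodesic ray $(u_t)$. By convexity in $t$, the convergence holds in $L^1$ for each $t$ (see [BBJ, §1]). Hence $u_t\in\mathcal K_t$ and $\Lambda_\lambda(u_t)\le-t$. Also $V^{-1}\int|u_t|\theta^n\le t$, so (3) applies and gives
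$$\int e^{-\lambda'u_t}d\mu\le e^{\lambda't+o(t)}.$$
Write $\lambda=s\lambda'+(1-s)\alpha$ with $0<s<1$. By Hölder's inequality,
$$e^{\lambda t}\le\int e^{-\lambda u_t}d\mu\le Ce^{s\lambda't+o(t)}.$$
This is impossible, since $s\lambda'<\lambda$.

So a minimizer exists. After adding a constant, it solves the Euler–Lagrange equation (2), by the usual projection argument [BBEGZ, §4]. Finite-energy potentials have zero Lelong numbers, so the right side of (2) has density in $L^{p'}$ for some $p'>1$. Kołodziej's estimate and uniqueness of finite-energy solutions show that $u$ is bounded [GZ]. ∎

**Proposition 3.4.** *Suppose that $(X,D)$ is rigid, $\theta\ge0$, $0<\lambda\le1$, and (2) has a bounded solution $u$. Then $\delta(X,D)\ge\lambda$.*

*Proof.* We use Berman's convexity argument [Ber], with a ray of the kind introduced in [RWN]. Let $F$ be a prime divisor over $X$. After pulling back, we may assume that it lies on $X$. Let $\nu$ be the probability measure in (2).

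Suppose that $\tau>0$ and $M-\tau F$ is big. Choose a $\theta$-psh function $v_\tau$ such that $\theta_{v_\tau}-\tau[F]$ is a positive current with minimal singularities in its class. The non-pluripolar mass of $v_\tau$ is $\operatorname{vol}(M-\tau F)$ [BEGZ]. Define the envelope
$$\psi_\tau=\big(\sup\{v\ \theta\text{-psh}: v\le u,\ v\le v_\tau+O(1)\}\big)^*.$$
Then $v_\tau-O(1)\le\psi_\tau\le u$. Also $\theta_{\psi_\tau}\ge\tau[F]$, since this condition is closed under weak limits.

By [DDL, Theorem 3.8],
$$\theta_{\psi_\tau}^n\le\mathbf 1_{\{\psi_\tau=u\}}\theta_u^n .$$
Less singular potentials have at least as much non-pluripolar mass [WN]. Therefore
$$\nu(\{\psi_\tau=u\})\ge \operatorname{vol}(M-\tau F)/V.\tag{4}$$

Choose $0=\tau_0<\dots<\tau_m$ with $M-\tau_mF$ big, and put $\psi_0=u$. For $t\ge0$, define
$$u_t=\max_i(\psi_{\tau_i}+t\tau_i),\qquad g(x)=\max\{\tau_i:\psi_{\tau_i}(x)=u(x)\}.$$
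Then $(u_t)$ is a subgeodesic, and $u+tg\le u_t\le u+t\tau_m$. By Lemma 3.2, the function $G(t)=\Lambda_\lambda(u_t)$ is convex on $[0,\infty)$. It satisfies $G(0)=0$ and
$$G(t)\ge-\frac1\lambda\log\int e^{-\lambda tg}d\nu .$$
Comparing derivatives at zero and using (4), we get, for all $t>0$,
$$\frac{G(t)}t\ge\int g\,d\nu\ge\frac1V\sum_{i=1}^m(\tau_i-\tau_{i-1})\operatorname{vol}(M-\tau_iF).\tag{5}$$

Near a general point of $F$, write $F=\{z=0\}$, and put $A=A_{X,D}(F)$. There $\psi_{\tau_i}\le\tau_i\log|z|^2+C$, and $\mu$ has density comparable to $|z|^{2(A-1)}$. On the set $|z|^2\le e^{-t}$ we therefore have $u_t\le C$. This gives $\int e^{-\lambda u_t}d\mu\ge c\,e^{-At}$, and so
$$G(t)\le At/\lambda+O(1).$$
Let $t\to\infty$ in (5), and then let the Riemann sums tend to the integral. We obtain $S_M(F)\le A/\lambda$. ∎

*Proof of Theorem 3.1.* Let $F$ lie over $E$ with index $e$. On suitable models $f^*E\ge eF$, so
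$$\operatorname{vol}(f^*M-\tau eF)\ge\deg f\cdot\operatorname{vol}(M-\tau E).$$
Hence $S_{f^*M}(F)\ge eS_M(E)$. By (1), $\delta(Y,D_Y)\le\delta(X,D)$.

Conversely, let $0<\lambda<\min(1,\delta(X,D))$. We may assume that $X$ is smooth. Choose $B\ge0$ such that $M_\eta=M-\eta B$ is ample for all small rational $\eta>0$, and put $D_\eta=D+\eta B$. A log resolution gives $c>0$ with $A_{X,D}(E)\ge c\operatorname{ord}_EB$ for all $E$. Thus
$$A_{X,D_\eta}\ge(1-\eta/c)A_{X,D},\qquad S_{M_\eta}\le\frac{M^n}{M_\eta^n}\,S_M .$$
For small $\eta$, it follows that $(X,D_\eta)$ is a Fano sub-pair with $\delta(X,D_\eta)>\lambda$.

Low divisors remain low when $D$ increases. So $Y$ is a rigid cover of $(X,D_\eta)$, which is then rigid by Lemma 2.1. Proposition 3.3 solves (2) for $(X,D_\eta)$.

Pull the solution back to $Y$. After adding a constant, it solves (2) on a dense Zariski open set. Neither side charges proper analytic subsets, so it solves (2) on all of $Y$. Proposition 3.4 gives, for every $F$,
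$$A_{Y,D_Y}(F)\ge A_{Y,(D_\eta)_Y}(F)\ge\lambda S_{f^*M_\eta}(F).$$
Let $\eta\to0$ and use continuity of the volume. ∎

*Proof of Theorem B.* Take $D=\Delta-N$ and put $V_Y=\deg f\cdot(aL)^n$. Following Fujita [Fu], let $F$ be the divisor obtained by blowing up a general point of $Y$. Then $A_{Y,D_Y}(F)=n$. Counting jets gives $\operatorname{vol}(f^*M-\tau F)\ge V_Y-\tau^n$, so
$$S_{f^*M}(F)\ge\frac n{n+1}V_Y^{1/n}.$$
By Lemma 2.2 and Theorem 3.1, $\min(1,\delta)V_Y^{1/n}\le n+1$. This is the degree bound.

Suppose that $X$ is smooth and $\Delta=0$, and put $m=aL\cdot H^{n-1}$. An effective divisor $B\sim_{\mathbb Q}aL$ has multiplicity at most $m$ at every point, so $(X,B/m)$ is lc. Hence $\pi^*(aL)-\tau E$ is not big for $\tau>mA_X(E)$. This gives $S_{aL}(E)\le mA_X(E)$ and $\delta\ge1/m$.

For sharpness, let $n\ge2$. Let $X_0$ be the quotient of $\mathbb P^n$ by $\operatorname{diag}(1,\zeta,\dots,\zeta^n)$, where $\zeta$ has order $n+1$. An element of order $d>1$ has fixed components of codimension $(n+1)(1-1/d)\ge2$, and its age along each is half this number. So the quotient map is quasi-étale, and $X_0$ is canonical by the Reid–Tai criterion.

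The first paragraph of the proof of Theorem 3.1 gives $\delta(X_0)\ge\delta(\mathbb P^n)=1$. The degree is $n+1=(n+1)^n/(-K_{X_0})^n$, so equality holds. Replacing $X_0$ by a resolution, with $L$ the pullback of $-K_{X_0}$, changes none of these invariants. ∎

## 4. Rigid covers do not deform

Let $k$ be an algebraic closure of $\mathbb C(t)$. As an abstract field it is isomorphic to $\mathbb C$, so §2 applies over $k$.

**Proposition 4.1.** *Let $(X,D)$ be a Fano sub-pair over $\mathbb C$. Every rigid cover $Y$ of $(X_k,D_k)$ is birational over $X_k$ to the base change of a cover of $X$.*

*Proof.* We may assume that $(X,D)$ and $(Y,D_Y)$ are good. The derivation $\partial=d/dt$ of $k$ has field of constants $\mathbb C$. Extend it to $k(X)$ by letting it kill $\mathbb C(X)$, and then extend it uniquely to $k(Y)$. It preserves every local ring of $X_k$.

*Step 1: a local computation.* Let $F$ lie, with index $e$, over a prime divisor $E\subset X_k$. Let $z$ be a uniformizer of $\mathcal O_E$. Adjoining an $e$-th root of a unit to $\mathcal O_F$ and localizing gives an unramified extension $\mathcal O'$ with a uniformizer $w$ such that $w^e=z$.

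The ring $\mathcal O'$ is essentially étale over $\mathcal O_E[w]$. So a derivation of its fraction field that maps $\mathcal O_E[w]$ into $\mathcal O'$ preserves $\mathcal O'$. Since $\partial w=w^{1-e}\partial z/e$, we obtain two facts.

* **(i)** If $e=1$ or $\partial z=0$, then $\partial$ preserves $\mathcal O'$. It therefore preserves $\mathcal O_F=\mathcal O'\cap k(Y)$.
* **(ii)** If $\partial z$ is a unit, then $w^{e-1}\partial$ preserves $\mathcal O'$ and sends $w$ to a unit. Hence $\operatorname{ord}_F(\partial u)=\operatorname{ord}_F(u)-e$ whenever $\operatorname{ord}_F(u)\ne0$.

If $E$ is defined over $\mathbb C$, we can choose $z$ with $\partial z=0$. If it is not, then $\partial z$ is a unit. Indeed, otherwise the ideal of $E$ in $\mathcal O(U)\otimes k$ would be $\partial$-stable for affine open sets $U\subset X$. A $\partial$-stable $k$-subspace of $\mathcal O(U)\otimes k$ is spanned by elements of $\mathcal O(U)$, as one sees by differentiating a reduced echelon basis.

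*Step 2: a finite-dimensional stable space.* For an effective integral divisor $G$ on $X$, put
$$W_G=\{u\in k(Y):\operatorname{ord}_Fu+\operatorname{ord}_FG\ge0\text{ for all low }F\}.$$
By Lemma 2.3, this is the space of sections of a Weil divisor on a projective variety $Y'$. So it is finite-dimensional over $k$.

Let $F$ be low. By (1) and Lemma 2.1, it lies over a prime divisor $E\subset X_k$. Either $e=1$, or $A(E)<1$. In the second case $E$ is a component of $D^+$ and is defined over $\mathbb C$. Thus (i) applies to every low $F$. The derivation kills local equations of $G$ chosen over $\mathbb C$, so $\partial W_G\subset W_G$.

*Step 3: the branch locus is constant.* Let $\bar Y$ be the normalization of $X_k$ in $k(Y)$. Suppose that a prime divisor $F\subset\bar Y$ has index $e>1$ over a divisor that is not defined over $\mathbb C$.

Since $\bar Y\to X_k$ is finite, for sufficiently ample $G$ there is a section $u\in W_G$ of its pullback with $\operatorname{ord}_Fu=1$. By (ii),
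$$\operatorname{ord}_F(\partial^ju)=1-je\qquad(j\ge0).$$
These elements of $W_G$ are linearly independent over $k$, contradicting Step 2.

By purity of the branch locus, $\bar Y$ is therefore étale over $U_k$ for a dense open set $U\subset X$. In characteristic zero, finite étale covers are unchanged by an extension of algebraically closed fields [SGA1, XIII.4.6]. So the cover is defined over $\mathbb C$. ∎

## 5. Proof of Theorem A

We use the following consequences of [Bir] and effective base point freeness; see [LST, §3.2].

* **(B1)** An $n$-dimensional ε-lc log Fano pair satisfies $(-K_Z-\Gamma)^n\le v(n,\varepsilon)$.
* **(B2)** If, in addition, the coefficients lie in a fixed finite set of rational numbers, there is a uniform integer $r$ such that $r\Gamma$ is integral and $-r(K_Z+\Gamma)$ is very ample.

By Lemmas 2.1 and 2.2, it suffices to bound the number of rigid covers of a good, rigid, ε-lc Fano sub-pair $(X,D)$.

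### Step 1: reduction to a bounded family of pairs

For a low divisor $E$, put $m_E=\lfloor1/A_{X,D}(E)\rfloor$. Then $1\le m_E\le1/\varepsilon$, and
$$\Gamma_X=\sum_{E\text{ low}}\Big(1-\frac1{m_E}\Big)E$$
satisfies $0\le\Gamma_X\le D^+$. Let $(Z,\Gamma)$ be the log Fano pair given by Lemma 2.3.

Let $F$ be a low divisor of a cover of $(X,D)$, lying over $E$ with index $e$. By (1), $E$ is low and $e\le m_E$. Since $E$ is a divisor on $X'$,
$$eA_{Z,\Gamma}(E)\le eA_{X',\Gamma'}(E)=e/m_E\le1 .$$
So $F$ is also low for the pullback of $(Z,\Gamma)$. Hence every rigid cover of $(X,D)$, viewed as a field extension, is a rigid cover of $(Z,\Gamma)$.

It therefore suffices to treat the class $\mathcal P$ of $n$-dimensional ε/2-lc log Fano pairs with coefficients in $\{1-1/m:1\le m\le1/\varepsilon\}$. From now on, "bounded" means bounded in terms of $n$ and $\varepsilon$.

Put $H=-r(K_Z+\Gamma)$, with $r$ as in (B2). It embeds $Z$ with bounded degree in a fixed projective space $\mathbb P^\ell$. Adjunction on a general curve section gives
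$$\Gamma\cdot H^{n-1}\le-K_Z\cdot H^{n-1}\le(n-1)H^n+2 .$$
So the pairs $(Z,r\Gamma)$ are points of a finite type scheme $\mathcal S$, a finite union of products of Chow varieties.

### Step 2: the rigid covers are birationally bounded over $Z$

Let $f:Y\to Z$ be a rigid cover with $(Y,\Gamma_Y)$ good. Put
$$H_Y=f^*H,\qquad P=K_Y+(2n+1)H_Y .$$
Let $Y\dashrightarrow Y'$ be the contraction in Lemma 2.3. That lemma, with zero boundary, and (B1) give
$$\operatorname{vol}(-K_{Y'})\le v:=v(n,\varepsilon/4).$$
The divisor $-K_{Y'}$ is $\mathbb Q$-linearly equivalent to the pushforward of $\Gamma_Y^++H_Y/r$. Volumes do not decrease under birational contractions. As in [Sen], we conclude that
$$H_Y^n\le r^nv,\qquad\operatorname{vol}(P)\le(2n+1)^nr^nv.\tag{6}$$

Since $f$ is generically finite, $Y$ has a minimal model $Y_1$ over $Z$ [BCHM]. Let $H_1$ be the pullback of $H$ to $Y_1$. By the cone theorem, each $K_{Y_1}$-negative extremal ray contains a curve $C$ with $-K_{Y_1}\cdot C\le2n$. This curve is not contracted over $Z$, so $H_1\cdot C\ge1$. Hence $K_{Y_1}+2nH_1$ is nef.

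Put $P_1=K_{Y_1}+(2n+1)H_1$. On a common resolution, $P-P_1$ is effective and exceptional over $Y_1$. Since $H_1$ and $P_1-H_1$ are nef,
$$P\cdot H_Y^{n-1}=P_1\cdot H_1^{n-1}\le P_1^n=\operatorname{vol}(P).\tag{7}$$

By Kollár vanishing, $H^i(Z,f_*\omega_Y\otimes\mathcal O(jH))=0$ for $i,j>0$. Castelnuovo–Mumford regularity then shows that $f_*\mathcal O_Y(P)$ is globally generated.

Fix a nonzero $s_0\in H^0(Y,P)$. The quotients $s/s_0$, for $s\in H^0(Y,P)$, span $\mathbb C(Y)$ over $\mathbb C(Z)$. There are finitely many intermediate fields, so a general quotient $u$ generates the extension.

Thus $(f,u)$ maps $Y$ birationally onto a subvariety $Y^\flat\subset\mathbb P^\ell\times\mathbb P^1$. One of its two bidegrees is $H_Y^n$, and the other is at most $P\cdot H_Y^{n-1}$. Both are bounded, by (6) and (7).

### Step 3: counting

The triples $(Z,r\Gamma,Y^\flat)$ lie in a finite type scheme over $\mathcal S$. Take an irreducible component of the closure of this set of triples. Over a dense open subset, the divisorial sheaf $\mathcal O(r(K_Z+\Gamma))$ commutes with restriction to fibres. It is invertible on a dense set of fibres, so it is invertible after shrinking the base.

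After a finite base change, take a good model of the generic member $Y^\flat$ and spread it out. Repeat on the complement, by Noetherian induction. We obtain a finite type morphism $T\to\mathcal S$, a smooth projective family $\mathcal Y\to T$ with connected fibres, a morphism $\mathcal Y\to\mathbb P^\ell$, and a relative simple normal crossing divisor $\mathcal D$. They have the following properties.

* If $t$ lies over $(Z,\Gamma)\in\mathcal P$, then $\mathcal Y_t$ is a cover of $Z$. The divisor $\mathcal D_t$ is the crepant pullback of $\Gamma$, and $(\mathcal Y_t,\mathcal D_t)$ is good.
* Every rigid cover of every pair in $\mathcal P$ occurs in this way.

The fibres of a finite type morphism of Noetherian schemes have a bounded number of geometric irreducible components. So it remains to prove the following claim.

*Claim. Let $t_0,t_1$ lie in the same irreducible component of the fibre of $T$ over $(Z,\Gamma)$. If $\mathcal Y_{t_0}$ is rigid, then $\mathcal Y_{t_0}$ and $\mathcal Y_{t_1}$ are birational over $Z$.*

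Choose a smooth irreducible curve $C$ mapping to that fibre and passing through both points. Identify $\overline{\mathbb C(C)}$ with $k$. For every sufficiently divisible $m$, semicontinuity and Lemma 2.1 give
$$h^0(\mathcal Y_k,m\mathcal D_k^-)\le h^0(\mathcal Y_{t_0},m\mathcal D_{t_0}^-)=1 .$$
So the geometric generic fibre is a rigid cover of $(Z_k,\Gamma_k)$.

By Proposition 4.1, after replacing $C$ by a finite cover, $\mathcal Y_C$ is birational over $Z\times C$ to $Y_0\times C$ for a fixed cover $Y_0$ of $Z$. For every $t\in C$, the valuation of $Z\times\{t\}$ has exactly one extension to $\mathbb C(Y_0\times C)$. Its residue field is $\mathbb C(Y_0)$. The prime divisor $\mathcal Y_t\subset\mathcal Y_C$ defines such an extension. Hence $\mathbb C(\mathcal Y_t)\cong\mathbb C(Y_0)$ over $\mathbb C(Z)$ for every $t$. This proves the claim and Theorem A. ∎

**Remark (weakening nefness).** Let $X$ be smooth and $L$ merely big. Suppose that $a=a(X,L)>0$ is rational and that $aL\sim_{\mathbb Q}\Delta+M$, with $(X,\Delta)$ ε-lc and $M$ nef and big. Then at most $c(n,\varepsilon)$ covers satisfy $\kappa(K_Y+af^*L)=0$.

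Indeed, non-vanishing gives $K_X+aL\sim_{\mathbb Q}N\ge0$. For $D=\Delta-N$ we have $D_Y^-\le K_{Y/X}+f^*N$, so these covers are rigid covers of $(X,D)$. In particular, finiteness holds for $L=-K_X$ on every smooth variety of Fano type.

## 6. Proof of Theorem C

The notation of this section is independent of the earlier ones.

The polynomial $\varphi(u)=u^3(1-u)^2$ has critical points $0$, $1$ and $3/5$. Put $c=\varphi(3/5)$. Then
$$c\beta^5-\alpha^3(\beta-\alpha)^2=(5\alpha-3\beta)^2\,C(\alpha,\beta)$$
for a square-free binary cubic $C$.

**An affine model.** Define two fourfolds,
$$V=\{p^2q^3+s^2t=cr^5\}\subset\mathbb A^5,\qquad W=\{\sigma^2t=C(\alpha,\beta)\}\times\mathbb G_m,$$
and let $\lambda$ be the coordinate on $\mathbb G_m$. Define $\rho:W\to V$ by
$$(p,q,r,s,t)=\big(\lambda^3(\beta-\alpha),\ \lambda^{-2}\alpha,\ \beta,\ (5\alpha-3\beta)\sigma,\ t\big).$$
Over a general point, a preimage is determined by a root $u=\alpha/\beta$ of $\varphi(u)=p^2q^3/r^5$, and every root occurs. So $\rho$ has degree $5$.

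The locus $\Sigma=\{\alpha=\beta=0\}$ has codimension two in $W$. It contains $\operatorname{Sing}W$, so $W$ is normal. It also contains $\rho^{-1}(\operatorname{Sing}V)$, because $\operatorname{Sing}V\subset\{r=pq=0\}$. Since $\partial(p,q)/\partial(\lambda,\alpha)=3\beta-5\alpha$,
$$\rho^*\frac{dp\wedge dq\wedge dr\wedge ds}{s^2}=-\frac{d\lambda\wedge d\alpha\wedge d\beta\wedge d\sigma}{\sigma^2}.$$
These residue forms generate the two canonical sheaves. Thus $\rho$ is étale outside $\Sigma$.

The equation of $V$ is Newton nondegenerate, so $(\mathbb A^5,V)$ has a toric log resolution. The toric divisor with weight vector $w\ne0$ has log discrepancy $\sum w_i-m$, where
$$m=\min(2w_p+3w_q,\ 2w_s+w_t,\ 5w_r).$$
This is positive, since $\sum w_i\ge(\frac13+\frac12+\frac15)m=\frac{31}{30}m$. So the pair is plt. By adjunction $V$ is klt, and being Gorenstein it is canonical.

**A projective model.** Choose general bihomogeneous forms $P,Q,R,S,T$ on $\mathbb P^{15}_x\times\mathbb P^{15}_y$ of bidegrees
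$$(5,0),\quad(0,5),\quad(2,3),\quad(3,3),\quad(4,9).$$
They define a map from $\Omega=(\mathbb A^{16}\setminus0)^2$ to $\mathbb A^5$.

The evaluation map from the product of $\Omega$ with the space of such forms to $\mathbb A^5$ is smooth. Taking a general fibre over the space of forms therefore gives the following.

* The scheme $\hat X=\Omega\times_{\mathbb A^5}V$ is canonical of dimension $31$.
* The scheme $\hat Y=\Omega\times_{\mathbb A^5}W$ is normal of dimension $31$.
* The map $\hat Y\to\hat X$ has degree $5$ and is étale outside a subset of $\hat Y$ of codimension at least two.

The map is $\mathbb G_m^2$-equivariant if we give $\alpha,\beta$ weight $(2,3)$, $\sigma$ weight $(1,0)$, and $\lambda$ weight $(1,-1)$. The actions are free. The quotient of $\hat X$ is
$$X=\{P^2Q^3+S^2T=cR^5\}\subset\mathbb P^{15}\times\mathbb P^{15}.$$
It is a Gorenstein canonical Fano variety with $-K_X=\mathcal O(6,1)$.

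Normalizing $\lambda=1$ identifies the quotient of $\hat Y$ with the open subset $\{x\ne0,\ y\ne0\}$ of
$$Y'=\{P+Q=R,\quad S=(5Q-3R)\sigma,\quad \sigma^2T=C(Q,R)\}\subset\mathbb P^{32}_{x,y,\sigma}.$$
The complement has dimension at most $16$. So $Y'$ is a $29$-dimensional complete intersection that is regular in codimension one. It is therefore normal and connected, hence irreducible.

Let $f:Y\to X$ resolve $Y'\dashrightarrow X$. The divisor $K_Y-f^*K_X$ is effective because $X$ is canonical. It is exceptional over $Y'$ because $Y'\dashrightarrow X$ is étale in codimension one. Its Iitaka dimension is therefore zero, and $f$ is an adjoint rigid $a$-cover of degree $5$.

**The Galois closure.** The function $h=P^2Q^3/R^5$ is nonconstant on $X$, and $\mathbb C(Y)=\mathbb C(X)(u)$ with $\varphi(u)=h$. The Galois closure contains the splitting field of $\varphi(u)-h$ over $\mathbb C(h)$. This is the function field of a Galois cover of $\mathbb P^1$ with branching indices $6,2,5$ over $0,c,\infty$. Since $\frac16+\frac12+\frac15<1$, that curve has genus at least two. So the Galois closure is not rationally connected.

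Log Fano varieties are rationally connected [Zh]. By Lemmas 2.2 and 2.3, an adjoint rigid variety is birational to a log Fano variety. The Galois closure of a quasi-étale cover of a log Fano pair is also log Fano. This proves the last two assertions of Theorem C. ∎

## References

* [BBEGZ] R. Berman, S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, *Kähler–Einstein metrics and the Kähler–Ricci flow on log Fano varieties*, J. reine angew. Math. 751 (2019).
* [BBJ] R. Berman, S. Boucksom, M. Jonsson, *A variational approach to the Yau–Tian–Donaldson conjecture*, J. Amer. Math. Soc. 34 (2021).
* [BCHM] C. Birkar, P. Cascini, C. Hacon, J. McKernan, *Existence of minimal models for varieties of log general type*, J. Amer. Math. Soc. 23 (2010).
* [BDY] P. Bie, P. Du, Z. Yu, *Sharp polynomial upper bounds for anticanonical volumes*, arXiv:2610.10537.
* [BEGZ] S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, *Monge–Ampère equations in big cohomology classes*, Acta Math. 205 (2010).
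* [Ber] R. Berman, *K-polystability of Q-Fano varieties admitting Kähler–Einstein metrics*, Invent. Math. 203 (2016).
* [Bir] C. Birkar, *Singularities of linear systems and boundedness of Fano varieties*, Ann. of Math. 193 (2021).
* [BLRT] R. Beheshti, B. Lehmann, E. Riedl, S. Tanimoto, *Moduli spaces of rational curves on Fano threefolds*, arXiv:2010.06795.
* [Bn] B. Berndtsson, *A Brunn–Minkowski type inequality for Fano manifolds and some uniqueness theorems in Kähler geometry*, Invent. Math. 200 (2015).
* [BP] B. Berndtsson, M. Păun, *Bergman kernels and the pseudoeffectivity of relative canonical bundles*, Duke Math. J. 145 (2008).
* [DDL] T. Darvas, E. Di Nezza, C. H. Lu, *Monotonicity of non-pluripolar products and complex Monge–Ampère equations with prescribed singularity*, Anal. PDE 11 (2018).
* [DZ] T. Darvas, K. Zhang, *Twisted Kähler–Einstein metrics in big classes*, Comm. Pure Appl. Math. 77 (2024); arXiv:2208.08324.
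* [Fu] K. Fujita, *Optimal bounds for the volumes of Kähler–Einstein Fano manifolds*, Amer. J. Math. 140 (2018).
* [Gao] R. Gao, *Quasi-étale covers of Du Val del Pezzo surfaces and Zariski dense exceptional sets in Manin's conjecture*, arXiv:2406.16240.
* [GZ] V. Guedj, A. Zeriahi, *Degenerate Complex Monge–Ampère Equations*, EMS, 2017.
* [HPS] C. Hacon, M. Popa, C. Schnell, *Algebraic fiber spaces over abelian varieties: around a recent theorem by Cao and Păun*, Contemp. Math. 712 (2018).
* [KM] J. Kollár, S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge, 1998.
* [LST] B. Lehmann, A. K. Sengupta, S. Tanimoto, *Geometric consistency of Manin's conjecture*, Compos. Math. 158 (2022).
* [LT] B. Lehmann, S. Tanimoto, *On the geometry of thin exceptional sets in Manin's conjecture*, Duke Math. J. 166 (2017).
* [LZ] Y. Liu, Z. Zhu, *Equivariant K-stability under finite group action*, arXiv:2001.10557.
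* [RWN] J. Ross, D. Witt Nyström, *Analytic test configurations and geodesic rays*, J. Symplectic Geom. 12 (2014).
* [Sen] A. K. Sengupta, *Manin's conjecture and the Fujita invariant of finite covers*, arXiv:1712.07780.
* [SGA1] A. Grothendieck, *Revêtements étales et groupe fondamental*, Lecture Notes in Math. 224.
* [WN] D. Witt Nyström, *Monotonicity of non-pluripolar Monge–Ampère masses*, Indiana Univ. Math. J. 68 (2019).
* [Zh] Q. Zhang, *Rational connectedness of log Q-Fano varieties*, J. reine angew. Math. 590 (2006).
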